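\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{$N$th-order WKB method as an adiabatic approximation
with vanishing corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
WKB and ``cubic-WKB'' wave functions are known to be adiabatic
approximations of $2\times2$ and $3\times3$ linear systems.
We prove the corresponding statement for the $N$th-order WKB method for
every $N$, using an explicit $N\times N$ matrix whose entries are
polynomials in the potential and its derivatives.
After auxiliary zero modes are added, the first $N-2$ adiabatic corrections
vanish to any prescribed order in $\hbar$.
Such modes are unavoidable for $N\ge4$.
The first-order correction cannot vanish identically with polynomial
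entries. It can if integrals of the potential are admitted, even across a
turning point.
\end{abstract}

\maketitle

\section{Introduction}

The WKB method\cite{BerryMount} and the adiabatic
approximation\cite{Messiah} are the standard tools for equations with slowly
varying coefficients. When the Schr\"odinger equation is written as a
two-component system, the dynamical phase gives the WKB phase and the
geometric phase gives the WKB amplitude. This was shown by
Mostafazadeh,\cite{M1,M2} who also treated the higher terms, and
independently by Iida.\cite{Iida}

The two levels cross at a turning point, where the WKB function diverges.
The ``cubic-WKB'' method\cite{HAU} avoids this by taking the momentum from a
cubic equation, and it has been extended to equations of higher
degree.\cite{HSUA} Iida\cite{Iida} obtained the cubic equation as the
eigenvalue equation of a $3\times3$ system with a parameter $\alpha$.
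The required value, $\alpha=-1/2$, cancels the leading part of the
first-order adiabatic correction. He asked whether this extends to degree
$N$, and whether the correction can be cancelled exactly.

We answer both questions. Theorem~\ref{T1} determines all algebraic momentum
equations that are adiabatic eigenvalue equations, and the $N$th-order WKB
equation is among them for every $N$. Theorem~\ref{T2} shows that it is the
one selected by making the sum of the corrections as small as possible.
Theorem~\ref{T3} cancels the first $N-2$ corrections one by one, to any order
in $\hbar$; this is new even for $N=3$. Theorem~\ref{T4} treats exact
cancellation.

\section{Adiabatic approximation}

We first fix the notation. With $q=2m(V-E)$, the Schr\"odinger equation and
the equation for $u=\hbar\psi'/\psi$ are
\begin{equation}
 \hbar^2\psi''=q\psi ,\qquad \hbar u'+u^2=q .
 \label{SE}
\end{equation}
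The potential is smooth. Consider a system
\begin{equation}
 \epsilon\,y'=M(x)\,y,\qquad y=(y_0,y_1,\dots)^T .
 \label{sys}
\end{equation}
As in Ref.~\onlinecite{Iida}, $M$ is held fixed during the expansion in
$\epsilon$, although it may contain $\hbar$. The physical value is
$\epsilon=\hbar$, and we write $t=\epsilon/\hbar$.

Let $\lambda$ be a simple eigenvalue of $M$. Let $\ket{\lambda}$ be its
eigenvector, normalized by $y_0=1$, and $\bra{\lambda}$ the dual eigenvector.
The adiabatic expansion is the formal solution with
\begin{equation}
 y_0=\exp\Big(\frac1\epsilon\int^xU\,dx\Big),\quad
 U=\lambda+\epsilon s_1+\epsilon^2s_2+\cdots,\quad
 s_1=-\bra{\lambda}\frac{d}{dx}\ket{\lambda}.
 \label{adi}
\end{equation}
Here $s_1$ is the quantity $dS_1/dx$ of Ref.~\onlinecite{Iida}. We call
$\exp(\hbar^{-1}\int\lambda\,dx)$ the lowest-order adiabatic wave function,
and $\hbar^js_j$ the $j$th correction.

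The system is an \emph{extension} of Eq.~(\ref{SE}) if, at $\epsilon=\hbar$,
every solution $\psi$ is the component $y_0$ of a solution $y$. Put
\[
 q_j=\hbar^jq^{(j)},\qquad \A=\mathbb{C}[q_0,q_1,\dots],\qquad
 dq_j=q_{j+1},
\]
so that $d$ is the derivation $\hbar\,d/dx$. The \emph{weight} of a quantity
is its dimension in units of momentum: $\lambda$ has weight 1 and $q_j$ has
weight $j+2$. An extension is \emph{local} if its components have integer
weights $w_i\ge w_0=0$ and each $M_{ij}$ is an element of $\A$, homogeneous
of weight $w_i-w_j+1$. The same polynomials must serve for all potentials.
The characteristic polynomial of a local extension of dimension $N$ is monic
and homogeneous of weight $N$.

The \emph{order} of a monomial is its power of $\hbar$, so $q_j$ has order
$j$. We write $F^{[n]}$ for the part of $F$ of order $n$, and
$\bar F=F^{[0]}$ for its value at constant potential.

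Let $p$ be either branch of $\sqrt q$. If $p$ is a simple root of $\bar P$,
then $P$ has a \emph{physical root} $\lambda=p+\lambda^{[1]}+\cdots$.
From now on $u=p+u^{[1]}+\cdots$ denotes the WKB series, that is, the formal
solution of Eq.~(\ref{SE}). Estimates in $\hbar$ refer to a compact interval
without turning points, unless stated otherwise.

\section{$N$th-order WKB method}

\subsection{The algebraic equation}

The cubic equation arises from differentiating the equation for $u$ once and
dropping $u''$. Continuing in this way, define
\begin{equation}
 D=d+(q-\lambda^2)\frac{\partial}{\partial\lambda},\qquad
 \xi_j=D^j\lambda,\qquad
 P_N=\frac{(-1)^{N-1}}{(N-1)!}\,\xi_{N-1}.
\end{equation}
At $\lambda=u$ the polynomial $\xi_j$ equals $\hbar^ju^{(j)}$. We call
$P_N(\lambda)=0$ the $N$th-order WKB equation. The first cases are
\[
 P_2=\lambda^2-q,\qquad P_3=\lambda^3-q\lambda+\tfrac12q_1,
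\]
\[
 P_4=(\lambda^2-q)(\lambda^2-\tfrac13q)+\tfrac13q_1\lambda-\tfrac16q_2 .
\]
Setting a high derivative to zero is known in singular perturbation theory as
the zero-derivative principle.\cite{GKKZ}

We need some elementary properties. Applying $D^j$ to $q=\xi_1+\xi_0^2$ gives
\begin{equation}
 q_j=\xi_{j+1}+\sum_{i=0}^j\binom ji\xi_i\xi_{j-i}.
\end{equation}
Hence $\A[\lambda]=\mathbb{C}[\xi_0,\xi_1,\dots]$, where the $\xi_j$ are
independent variables of weight $j+1$. For $N\ge3$ the same relation gives
\begin{equation}
 \xi_{N-1}=q_{N-2}-2\lambda q_{N-3}
 +(\text{terms in $\lambda$ and $q_j$ with $j\le N-4$}).
 \label{top}
\end{equation}
Next, $\bar P_{N+1}=N^{-1}(\lambda^2-q)\,\partial_\lambda\bar P_N$.
By induction, $P_N$ is monic, $\lambda^2-q$ divides $\bar P_N$, and
\begin{equation}
 \partial_\lambda\bar P_N(p)=\frac{(2p)^{N-1}}{(N-1)!},\qquad
 \bar P_N=\lambda^N-\frac N3q\lambda^{N-2}+\cdots ,
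 \label{bar}
\end{equation}
the last formula for $N\ge3$.

\subsection{The matrix}

Let $n=N-2$ and $y_\perp=(y_2,\dots,y_{N-1})^T$. Take a row $b(x)$, a column
$K(x)$ and an $n\times n$ matrix $C(x)$. With $r=y_\perp-Ky_0$, consider
\begin{equation}
 \epsilon y_0'=y_1,\qquad
 \epsilon y_1'=qy_0+br,\qquad
 \epsilon y_\perp'=\hbar K'y_0+Ky_1+Cr .
 \label{NF}
\end{equation}
These equations imply
\begin{equation}
 \epsilon r'=Cr+(1-t)\,\hbar K'y_0 .
 \label{req}
\end{equation}
At $t=1$ we may take $r=0$, so Eq.~(\ref{NF}) is an extension. In the
coordinates $(y_0,y_1,r)$ its matrix becomes, by a pointwise similarity,
\begin{equation}
 \tilde M=\begin{pmatrix}0&1&0\\ q&0&b\\ \hbar K'&0&C\end{pmatrix}.
\end{equation}
Therefore
\begin{equation}
 \det(\lambda-M)=\det(\lambda-C)
 \big[\lambda^2-q-b(\lambda-C)^{-1}\hbar K'\big].
 \label{det}
\end{equation}
Iida's system is the case $n=1$, $b=\alpha$, $C=0$, $K=q$.

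A local extension requires the column $\hbar K'$ to consist of total
derivatives of polynomials. This can always be arranged.

\begin{theorem}\label{T1}
Let $P\in\A[\lambda]$ be monic of degree $N\ge2$ and homogeneous. It is the
characteristic polynomial of a local extension if and only if $\lambda^2-q$
divides $\bar P$. In particular, for every $N$ the $N$th-order WKB function
is the lowest-order adiabatic wave function of a local $N\times N$ matrix
$M_N$.
\end{theorem}

\emph{Proof.} For constant $q$ the matrix of a local extension is constant,
and $e^{\pm px/\hbar}$ are components of solutions. Hence $\pm p$ are
eigenvalues, which proves necessity.

Conversely, if $\lambda^2-q$ divides $\bar P$, we can write
\begin{equation}
 P=(\lambda^2-q)R+\sum_{j=1}^nq_jT_j .
\end{equation}
Here $R$ is monic of weight $n$, and $T_j=c_j\lambda^{n-j}+\cdots$ has weight
$n-j$, with $c_j$ a constant. If $c_j=0$ and $j\le n-2$, replace
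\[
 R\to R-q_j\lambda^{n-j-2},\qquad
 T_j\to T_j+(\lambda^2-q)\lambda^{n-j-2}.
\]
This leaves $P$ unchanged and makes $c_j=1$. For $j\ge n-1$ we have exactly
$T_j=c_j\lambda^{n-j}$, because $\A$ has no element of weight 1.
In every case, then, $T_j=c_j\tau_j$ with $\tau_j$ monic and homogeneous of
degree $n-j$.

Put $\tau_0=R$. Define $C_{ij}\in\A$ for $i\ge j$ by the expansion
\begin{equation}
 \lambda\tau_j=\tau_{j-1}+\sum_{i=j}^n\tau_iC_{ij}\qquad(1\le j\le n).
\end{equation}
Set $C_{j-1,j}=1$ and all other entries equal to zero. Thus $C$ is the matrix
of multiplication by $\lambda$ modulo $R$ in the basis
$\tau_1,\dots,\tau_n$, a generalized companion matrix. With
$b=(1,0,\dots,0)$ it satisfies
\[
 \det(\lambda-C)=R,\qquad b(\lambda-C)^{-1}=(\tau_1,\dots,\tau_n)/R .
\]
Finally choose
\begin{equation}
 K_j=-c_jq_{j-1},\qquad\text{so that}\qquad \hbar K_j'=-c_jq_j .
 \label{K}
\end{equation}
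Equation~(\ref{det}) gives $\det(\lambda-M)=P$, and the extension is local
with $w_i=i$. This completes the proof.

For $P=P_N$ all the $c_j$ are nonzero: for $j\le n-2$ by construction, and
for $j\ge n-1$ by Eq.~(\ref{top}). The first examples are
\[
 M_3=\begin{pmatrix}0&1&0\\ \frac32q&0&1\\ -\frac12q_1&-\frac12q&0
 \end{pmatrix},\qquad
 M_4=\begin{pmatrix}0&1&0&0\\ \frac43q&0&1&0\\
 -\frac12q_1&-\frac13q&0&1\\
 \frac16q_2+\frac19q^2&\frac16q_1&\frac13q&0\end{pmatrix}.
\]
After $y_2$ is rescaled, $M_3$ is Iida's matrix with $\alpha=-1/2$.

\subsection{Choice of the parameters}

Theorem~\ref{T1} leaves many coefficients free. At $t=1$ the formal solution
of Eq.~(\ref{NF}) has $r=0$ and $U=u$, so the corrections sum to $u-\lambda$.
Making this sum as small as possible fixes the eigenvalue equation.

\begin{lemma}\label{L}
Let $F\in\A[\lambda]$ be nonzero and homogeneous of weight $N\ge2$. Then
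$F(u)=O(\hbar^{N-1})$ for all potentials if and only if $F$ is a constant
multiple of $P_N$. The bound $F(u)=O(\hbar^N)$ always fails for some
potential.
\end{lemma}

\emph{Proof.} Write $F$ in the variables $\xi_j$. At $\lambda=u$, a monomial
of weight $N$ with $k$ factors equals $\hbar^{N-k}$ times the same monomial
in $p,p',p'',\dots$, plus higher orders. Let $k$ be the largest number of
factors that occurs in $F$. The derivatives of $p$ at a point are arbitrary,
so $F(u)$ has exactly the order $N-k$ for some potential. The only monomial
with $k=1$ is $\xi_{N-1}$, and the lemma follows.

Since $P(u)=(u-\lambda)\,[\partial_\lambda\bar P(p)+O(\hbar)]$, the lemma and
Eq.~(\ref{bar}) give the following result.

\begin{theorem}\label{T2}
Let $P$ be as in Theorem~\ref{T1}, and let $p$ be a simple root of $\bar P$.
Then $u-\lambda=O(\hbar^{N-1})$ for all potentials if and only if $P=P_N$.
In that case
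\begin{equation}
 u-\lambda=\Big(-\frac{\hbar}{2p}\Big)^{N-1}p^{(N-1)}+O(\hbar^N).
 \label{err}
\end{equation}
\end{theorem}

The size of the error in Eq.~(\ref{err}) is the known accuracy of the
zero-derivative principle.\cite{GKKZ} What we need here is the uniqueness,
which generalizes the choice $\alpha=-1/2$.

On a compact interval without turning points, $u$ is the uniform asymptotic
expansion of $\hbar\psi'/\psi$ for an exact solution $\psi$.\cite{Olver}
For $N\ge3$, the lowest-order adiabatic wave function of $M_N$ therefore
approximates an exact solution with relative error $O(\hbar^{N-2})$.

\section{Vanishing of the corrections}

\subsection{Vanishing to any order}

A small sum does not make each correction small. The corrections with
$j\ge N-1$ are automatically $O(\hbar^{N-1})$, so the question concerns the
first $N-2$.

\begin{theorem}\label{T3}
Let $N\ge3$.

(a) For every integer $L$ there is a local extension with characteristic
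polynomial $\lambda^\nu P_N(\lambda)$, for some $\nu\ge0$, such that on both
physical branches
\[
 \hbar^js_j=O(\hbar^L)\qquad(j=1,\dots,N-2).
\]

(b) If $N\ge4$, no local extension with characteristic polynomial $P_N$ has
$\hbar s_1=O(\hbar^{N-1})$ for all potentials.
\end{theorem}

The corrections in (a) still sum to $u-\lambda$. By Eq.~(\ref{err}), the
range of $j$ cannot be enlarged when $L\ge N$.

\emph{Proof of (a).} We start from $M_N$ and add couplings that change
neither the nonzero eigenvalues nor the physical solutions.

\emph{Step 1: auxiliary modes.}
Let $\hat\lambda=\epsilon\,d/dx$, and let $J=\hat\lambda^{-1}$ have weight
$-1$. Let $W$ be a finite sum of words $a_0Ja_1J\cdots Ja_l$ of weight 2,
with homogeneous $a_i\in\A$. Add $Wy_0$ to the right side of the equation for
$y_1$ in Eq.~(\ref{NF}).

As in the usual state-space realization of a chain of integrators, each word
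applied to $y_0$ is represented as $a_0v_1$, with new components that obey
\[
 \epsilon v_l'=a_ly_0,\qquad \epsilon v_i'=a_iv_{i+1}\quad(i<l).
\]
The enlarged matrix has entries in $\A$ and does not contain $\epsilon$. Its
characteristic polynomial is $\lambda^\nu(P_N-RW_c)$, where $\nu$ is the
number of new components and $W_c$ is $W$ with $J$ replaced by the number
$1/\lambda$.

We shall only use $W$ with two properties: $W_c=0$, and $W$ is the zero
operator at $t=1$. The second will hold both for the formal inverse $J$ and
for $J=\epsilon^{-1}\int_{x_0}^x$. The enlarged system is then an extension
with characteristic polynomial $\lambda^\nu P_N$.

\emph{Step 2: the equation for $U$.}
On the coefficient of the exponential in Eq.~(\ref{adi}), $\hat\lambda$ acts
as $U+t\,d$. Using Eq.~(\ref{req}), we obtain
\begin{equation}
 U^2+t\,dU-q=(1-t)\,b\,(U+t\,d-C)^{-1}dK+W[U].
 \label{U}
\end{equation}
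Here $W[U]$ is $W$ applied to 1, with $J=(U+t\,d)^{-1}$. The inverses are
expanded by order. They exist because $p\neq0$ and, by Eq.~(\ref{bar}),
$\bar R(p)\ne0$.

For the $W$ constructed below, all terms on the right have positive order.
So Eq.~(\ref{U}) expresses $2pU^{[k]}$ in terms of lower orders. Each power
of $t$ comes with a derivative. Hence $U^{[k]}$ is a polynomial in
$t,p^{\pm1},q_1,q_2,\dots$, of weight 1 and of degree at most $k$ in $t$.

At $t=0$, Eq.~(\ref{U}) is $P_N(U)=0$, and at $t=1$ it is Eq.~(\ref{SE}).
Thus $U^{[k]}$ takes the values $\lambda^{[k]}$ and $u^{[k]}$ at these two
points. We claim that $W$ can be chosen so that
\begin{equation}
 U^{[k]}=\lambda^{[k]}+t^k\big(u^{[k]}-\lambda^{[k]}\big)
 \qquad(1\le k<L).
 \label{goal}
\end{equation}
This proves (a), because $\hbar^js_j$ is the coefficient of $t^j$ in $U$, and
$u^{[k]}=\lambda^{[k]}$ for $k\le N-2$.

For $k=1$, Eq.~(\ref{goal}) is automatic. Suppose that it holds below the
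order $k$. The difference of its two sides at order $k$ vanishes at $t=0$ and
$t=1$. Multiplied by $2p$, it is therefore a linear combination of monomials
of weight 2 of the form
\begin{equation}
 t^a(t-1)\,p^e\,q_{j_1}\cdots q_{j_h},\qquad
 j_i\ge1,\quad \sum_ij_i=k,\quad 1\le a\le k-1 .
 \label{mono}
\end{equation}
Suppose we add to $W$ a term whose contribution to $W[U]$ begins with an
expression $w$ of order $k$. Then the lower orders of $U$ are unchanged, and
$U^{[k]}$ changes by $w/2p$. It remains to produce each monomial
(\ref{mono}) in this way.

\emph{Step 3: producing the powers of $t$.}
Define $\delta X=XJ-JX$. For $f\in\A$ we have
\[
 \delta f=J(\hat\lambda f-f\hat\lambda)J=t\,J(df)J .
\]
For $J=\epsilon^{-1}\int_{x_0}^x$, the equality of the two ends is
integration by parts. Since $\delta$ commutes with multiplication by $J$ on
either side,
\begin{align}
 \delta^iq_{j-i}&=t^i\,J^iq_jJ^i &&(0\le i\le j),\label{A}\\
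 \delta^i\big(\delta q_{j-i-1}-Jq_{j-i}J\big)
 &=t^i(t-1)\,J^{i+1}q_jJ^{i+1} &&(0\le i\le j-1).\label{B}
\end{align}
The left sides are sums of words that do not contain $t$.

Since $a\le k-1$, we can write $a=i_1+\dots+i_h$ with $0\le i_1\le j_1-1$,
and $0\le i_s\le j_s$ for $s>1$. Let $X$ be the product of the operator
(\ref{B}) for $(i_1,j_1)$ and the operators (\ref{A}) for the other pairs.
Then $X_c=0$, because some $i_s$ is positive and $\delta$ gives zero when $J$
is a number. The factor (\ref{B}) makes $X$ vanish at $t=1$.

Choose integers $g,l\ge0$ with $2g-l-2a-2=e$. The contribution of $J^lXq^g$
to $W[U]$ then begins with exactly the monomial (\ref{mono}). For large $g$
all the new components have nonnegative weight, so the extension is local.
The construction is the same for both signs of $p$. This completes the
induction.

As an example, Eq.~(\ref{U}) for $M_4$ with $W=0$ gives
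\[
 U^{[2]}=u^{[2]}+t(1-t)\Big(\frac{q_2}{2p^3}-\frac{3q_1^2}{16p^5}\Big).
\]
The first and second corrections are each of order $\hbar^2$, although their
sum is $O(\hbar^3)$. With $Z=\delta q-Jq_1J$, both $\hbar^2$ terms are
removed by
\[
 W=J^{2g}\big[(\delta Z)q-\tfrac38(\delta q)Z\big]q^g .
\]

\emph{Proof of (b).} By Eq.~(\ref{top}), the determinant contains the
monomial $q_{N-2}$. It must come from a permutation term with $N-1$ nonzero
constant entries. A cycle of length $\ell$ has total weight $\ell$, so this
permutation is a single cycle, and the weights of the components are
$0,\dots,N-1$. After we order and rescale the components, $M$ has ones on its
superdiagonal and zeros above it.

Eliminating $y_1,\dots,y_{N-1}$ gives $\sum_ja_j(t)\hat\lambda^jy_0=0$, where
\[
 \sum_ja_j(t)\lambda^j=P_N+tQ+O(t^2).
\]
The polynomial $Q$ has weight $N$. Also $\bar Q=0$, because $t$ enters only
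through $\hat\lambda f=f\hat\lambda+t\,df$. Inserting Eq.~(\ref{adi}) and
collecting the terms of first order in $\epsilon$, we find
\[
 -\hbar s_1\,\partial_\lambda P_N
 =\tfrac12\hbar\lambda'\,\partial_\lambda^2P_N+Q .
\]
By Eq.~(\ref{err}), the right side equals $F(u)+O(\hbar^{N-1})$, with
\[
 F=\tfrac12(q-\lambda^2)\,\partial_\lambda^2P_N+Q .
\]

If $\hbar s_1=O(\hbar^{N-1})$ for all potentials, Lemma~\ref{L} gives
$F=cP_N$ with a constant $c$. At constant potential this reads
$\frac12(q-\lambda^2)\partial_\lambda^2\bar P_N=c\bar P_N$. The coefficient
of $\lambda^N$ gives $c=-N(N-1)/2$. By Eq.~(\ref{bar}), the coefficient of
$q\lambda^{N-2}$ then gives
\[
 3(N-1)+(N-2)(N-3)=N(N-1),
\]
whose only solution is $N=3$. This proves (b).

\subsection{Exact vanishing}

We now ask whether $s_1$ can be zero identically.

\begin{theorem}\label{T4}
Let $N\ge3$.

(a) No local extension with characteristic polynomial $\lambda^\nu P_N$ has
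$s_1=0$ on a physical branch for all potentials.

(b) Fix $\hbar$ and the potential. Let $\lambda(x)$ be a continuous simple
root of $P_N$ on an interval where $q',\dots,q^{(N-2)}$ have no common zero.
The interval may contain turning points. Then there is an $N\times N$
extension of the form (\ref{NF}), with smooth entries and characteristic
polynomial $P_N$, for which $s_1=0$ on this branch throughout the interval.
\end{theorem}

\emph{Proof of (a).} The obstruction is the known geometric phase at an
exceptional point.\cite{MKS}

By Eq.~(\ref{top}), the hypersurface $P_N=0$ is irreducible. The
$y_0$-component of the eigenvector does not vanish identically on it, since
for constant $q$ the solution $e^{px/\hbar}$ must occur as $y_0$. Hence $s_1$
is a rational function on the hypersurface. If it vanished on a physical
branch for all potentials, it would vanish identically. In particular it
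would vanish on every branch for generic complex polynomial potentials.

By Eq.~(\ref{top}), we can choose the values of the $q_j$ at a point $x_c$ so
that $P_N=\lambda^N-N\lambda+N-1$ there. We can then choose $q_{N-1}$ so that
$dP_N\neq0$ at $\lambda=1$. The double root $\lambda=1$ now splits like
$\pm\sqrt{x-x_c}$. Such a branch point persists under small changes of the
potential, so we may take the potential to be generic.

On the two-dimensional spectral subspace of the colliding roots, the
traceless part of $M$ has a determinant with a simple zero at $x_c$. It is
therefore nonzero at $x_c$, and in a suitable holomorphic basis it equals
\[
 \begin{pmatrix}0&1\\ \mu(x)&0\end{pmatrix},\qquad
 \mu(x_c)=0,\quad \mu'(x_c)\ne0 .
\]
The eigenvector is $(1,\sqrt\mu)^T$, with dual $\frac12(1,1/\sqrt\mu)$. Its
$y_0$-component $f$ is holomorphic in $\sqrt{x-x_c}$, and has a zero of some
finite order $k\ge0$ in this variable. Consequently
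\[
 s_1=\frac{f'}f-\frac{\mu'}{4\mu}+O(|x-x_c|^{-1/2})
 =\frac{2k-1}{4(x-x_c)}+O(|x-x_c|^{-1/2}),
\]
which is not identically zero.

\emph{Proof of (b).} Start from $M_N$. It has ones on the superdiagonal and
zeros above, so its eigenvectors can be normalized by $y_0=1$. Let
$(1,\lambda,r)^T$ be the eigenvector of $\tilde M$, and $(l_0,l_1,l)$ its
dual. The eigenvector of $M$ is $(1,\lambda,r+K)^T$, with dual
$(l_0-lK,l_1,l)$. Hence
\begin{equation}
 s_1=-l_1\lambda'-l\,(r'+K').
 \label{s1}
\end{equation}

We have $r\ne0$, because $(\lambda-C)r=\hbar K'$ is nonzero by
Eq.~(\ref{K}). We also have $l\neq0$. Otherwise the equations
$l_1b+lC=\lambda l$ and $l_0=\lambda l_1$ would make the dual vector zero.

For an invertible matrix $H(x)$, make the replacements
\[
 b\to bH^{-1},\qquad C\to HCH^{-1},\qquad K\to\int^xHK'\,dx .
\]
The new system is again of the form (\ref{NF}), and Eq.~(\ref{det}) is
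unchanged. Since $r\to Hr$ and $l\to lH^{-1}$, Eq.~(\ref{s1}) shows that
$s_1\to s_1-lH^{-1}H'r$. The new value is zero if $H$ solves the linear
equation
\[
 H'=s_1H\,\frac{l^\dagger r^\dagger}{|l|^2|r|^2},\qquad H(x_0)=1 .
\]
Its solution exists and is invertible on the whole interval. This proves (b).

For $N=3$ there is a closed form. Take $b=\alpha(x)$ and $C=0$, and put
$\Delta=\lambda^2-q$. The eigenvalue equation is
$\lambda\Delta=\hbar\alpha K'$. We have $r=\Delta/\alpha$, and the dual
vector is $(\lambda^2,\lambda,\alpha)/(3\lambda^2-q)$. Equation~(\ref{s1})
becomes
\begin{equation}
 s_1=-\frac{\lambda\lambda'+\Delta'+\alpha K'-\Delta\,\alpha'/\alpha}
 {3\lambda^2-q}.
 \label{s13}
\end{equation}

The cubic-WKB equation corresponds to $\alpha K'=-q'/2$. The numerator is
then $\frac32\Delta'-\Delta\alpha'/\alpha$, so $s_1$ vanishes identically for
\begin{equation}
 \alpha=(\lambda^2-q)^{3/2},\qquad K=-\int^x\frac{q'}{2\alpha}\,dx .
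 \label{closed}
\end{equation}
Where $q'>0$, the polynomial $P_3$ has exactly one negative root. This root
is simple, and $\Delta=-\hbar q'/2\lambda>0$. Thus Eq.~(\ref{closed}) is
regular across a turning point, on the branch that decays in the forbidden
region.

The freedom in $K$ is essential. In Iida's family, $K=q$ and only $\alpha(x)$
is varied. Consider a simple turning point. If $\alpha=0$ there, all three
levels cross. Otherwise we insert $\alpha=\lambda\Delta/\hbar q'$ into
Eq.~(\ref{s13}), and the numerator becomes
\[
 q\,\frac{\lambda'}{\lambda}
 +\Delta\Big(\frac\lambda\hbar+\frac{q''}{q'}\Big).
\]
At $q=0$ this gives
\begin{equation}
 \hbar s_1=-\frac13\Big(\lambda+\frac{\hbar q''}{q'}\Big),
\end{equation}
whatever the value of $\alpha'$. For a linear potential, no choice of
$\alpha(x)$ can therefore cancel $s_1$ and keep the levels apart. For other
potentials, cancellation forces $\lambda=O(\hbar)$ at the turning point,
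whereas the cubic-WKB momentum there has size $\hbar^{1/3}$.

\section{Conclusion}

For every $N$, the $N$th-order WKB function is the lowest-order adiabatic
wave function of a local $N\times N$ system. Among the momentum equations of
such systems, it is the unique most accurate one. With additional zero modes,
its first $N-2$ corrections can be cancelled to any order in $\hbar$. The
cubic case is the last in which the first correction can be as small as the
total error without such modes.

Exact cancellation of $s_1$ is impossible with polynomial entries and
possible with nonlocal ones. Neither kind of cancellation changes the
lowest-order wave function: its error is moved into the remaining terms of
the expansion.

Some questions remain. We have not minimized the number $\nu$ of auxiliary
modes. Our error estimates exclude turning points, and for general $N$ we
have not shown that a physical root stays simple across one. The relation to
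the steepest descent method, also raised in Ref.~\onlinecite{Iida}, has not
been considered.

\end{document}
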